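\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tr}{\operatorname{tr}}
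\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\mathrm{d}}

\title{Visible Lagrangians and Pillowcase Covers\\ via the Liouville Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horn and Schwab showed that the line spanned by a quadratic differential with simple zeros is the image of a visible Lagrangian in the $\SL(2,\CC)$-Hitchin system exactly when the differential is a pillowcase cover. We give a short proof of this theorem and of its $\SL(n,\CC)$-version. Over a $\CC^\times$-orbit in the regular locus the symplectic form is $\dd t\wedge\theta$, where $\theta$ is the Liouville form on a single fiber, and both conditions say that the periods of $\theta$ are discrete. We also give a short proof of their description of the Fourier--Mukai transform of a visible Lagrangian.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 14H70; 14H60; 30F30.
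\end{abstract}

\section{Introduction}

Let $X$ be a compact Riemann surface of genus at least two. The Hitchin systems $\Hit\colon\calM_G\to\calB_G$ on $X$ for a complex reductive group $G$ and for its Langlands dual $G^{\rm L}$ have isomorphic bases and generically dual fibers. This is due to Hausel and Thaddeus~\cite{HT} for $\SL(n,\CC)$ and to Donagi and Pantev~\cite{DP} in general. Kapustin and Witten~\cite{KW} predict that the duality turns flat bundles on complex Lagrangians into hyperholomorphic sheaves.

Horn and Schwab~\cite{HS} test this prediction on Lagrangians that lie over a proper subvariety of the base, which they call \emph{visible}, following Evans~\cite{Evans}. This note gives simpler proofs of their two main theorems. The first describes the mirror of such a Lagrangian.

\begin{theo}[{Theorem~\ref{theo:FM}; \cite[Theorem~1.1]{HS}}]\label{theo:A}
Let $G$ be $\GL(n,\CC)$ or $\SL(n,\CC)$. Let $\calL\subset\calM_G$ be a visible Lagrangian, equipped with a section, over a subvariety $\calB'\subsetneq\calB_G$ that meets the regular locus. Then the support $\calI\subset\calM_{G^{\rm L}}$ of the fiberwise Fourier--Mukai transform of $\calO_\calL$ is holomorphic symplectic, and $\calI\to\calB'$ is an algebraically completely integrable system.
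\end{theo}

As in~\cite{HS}, the transform is taken over the regular part of $\calB'$, and the assertions refer to that part. The second theorem says when visible Lagrangians exist over certain lines.

\begin{theo}[{Corollary~\ref{coro:lines}; \cite[Theorems~1.2 and~6.1]{HS}}]\label{theo:B}
Let $n\geq2$ and let $q\in H^0(X,K_X^n)$ have only simple zeros. The line through $(0,\dots,0,q)\in\calB_{\SL(n,\CC)}$ is the image of a visible Lagrangian if and only if the spectral curve of $q$, with its tautological differential, is parallelogram-tiled. For $n=2$ this holds if and only if $(X,q)$ is a pillowcase cover.
\end{theo}

The only earlier proof of Theorem~\ref{theo:B} that we know is the one in~\cite{HS}. It combines a structure theorem for the fibers of a Lagrangian with the descriptions of the tangent spaces of the Hitchin system by Markman~\cite{Markman} and Baraglia~\cite{Baraglia}. This gives a criterion in terms of abelian subschemes. The criterion is then translated into flat geometry by a study of the Abel--Prym map in one direction and by a norm map in the other.

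Our proof uses the action of $\CC^\times$ instead. Up to a finite cover, this action trivializes the Hitchin system over the punctured line, and the symplectic form becomes
\[
\dd t\wedge\theta_a,
\]
where $\theta_a$ is the Liouville form restricted to one fiber. So a visible Lagrangian exists exactly when the linear foliation $\ker\theta_a$ of this torus has a compact leaf, that is, when the periods of $\theta_a$ are discrete. These are periods of the spectral curve, and the pillowcase cover is the Weierstrass function of an abelian integral. About Higgs bundles we need only the definition of the symplectic form, the spectral correspondence for one curve, and the Hitchin section. The period criterion holds for every $\CC^\times$-orbit in the regular locus (Theorem~\ref{theo:orbit}). The whole proof consists of Lemma~\ref{lemm:periods}, Lemma~\ref{lemm:flat} and Theorem~\ref{theo:orbit}, and it is independent of Theorem~\ref{theo:A}.

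For Theorem~\ref{theo:A} we keep the construction of $\calI$ from~\cite{HS} and shorten the verification. A polarization restricts to a polarization of any abelian subvariety, and this shows at once that $\calI$ is smooth and symplectic at all points over the regular part. One flat base change replaces the use of generic vanishing. We do not revisit the further results of~\cite{HS} on multifold and uniform pillowcase covers.

Several ingredients are known, and we include their short proofs. Lemma~\ref{lemm:kernel} is essentially due to Kamenova and Verbitsky~\cite[Theorem~3.2]{KV}, who attribute the $\CC^\times$-invariant case to Hitchin; see also~\cite[Theorem~2.4]{HS}. The restriction of the Liouville form to a fiber was computed by Hertling, Hoevenaars and Posthuma~\cite[Section~7]{HHP} and by Baraglia and Huang~\cite{BH}, whose argument is the one used in Lemma~\ref{lemm:periods}. Hitchin~\cite[Section~2]{HitchinSpinors} notes that this form vanishes on $\CC^\times$-invariant Lagrangians. Obtaining a torus cover by integrating a differential is classical, and the cycle $c-\sigma_*c$ in Lemma~\ref{lemm:flat} is a homological counterpart of the Abel--Prym map used in~\cite{HS}. The transform of an abelian subvariety is a standard computation in Mukai's theory~\cite{Mukai}. For subintegrable systems attached to other flat surfaces, see the recent preprint of Lam~\cite{Lam}.

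\section{Integrable systems and visible Lagrangians}

This section fixes terminology and records the linear algebra needed for Theorem~\ref{theo:A}. Let $H\colon M\to B$ be an algebraically completely integrable system with symplectic form $\Omega$. Thus, over a dense open set $B^\reg$, the map $H$ is a proper submersion, and its fibers $M_b$ are Lagrangian tori with continuously varying polarizations.

\begin{defi}[{cf.\ \cite[Definition~2.3]{HS}}]
A \emph{visible Lagrangian} over a subvariety $B'\subsetneq B$ is a closed Lagrangian subvariety $\calL\subset M$ with $H(\calL)=B'$ that is a smooth fiber bundle over a smooth, dense, Zariski open subset $B'^{\,\reg}\subset B'$.
\end{defi}

Let $U\subset B^\reg$ be a submanifold and let $b\in U$. Each $\alpha\in T_b^*B$ that vanishes on $T_bU$ defines a holomorphic vector field $v$ along $M_b$ by $\Omega(v,\cdot)=H^*\alpha$. We write $N_b$ for the space of these vector fields.

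\begin{lemm}\label{lemm:kernel}
The elements of $N_b$ are translation-invariant vector fields on $M_b$. At every point of $M_b$ they form the kernel of the restriction of $\Omega$ to $H^{-1}(U)$. If $\calL$ is a visible Lagrangian and $U=B'^{\,\reg}\cap B^\reg$, then $\calL_b$ is a finite union of translates of a subtorus with Lie algebra $N_b$.
\end{lemm}

\begin{proof}
Let $m\in M_b$. By definition, $N_b$ is the $\Omega$-orthogonal of $W=T_mH^{-1}(U)$, so it lies in every Lagrangian subspace of $T_mM$ contained in $W$. Applied to $T_mM_b$, this gives the first two claims, since holomorphic vector fields on a torus are invariant. Applied also to $T_m\calL$, it gives $N_b\subset T_m\calL_b$. Both spaces have dimension $\dim B-\dim U$. Hence the components of $\calL_b$ are compact leaves of the linear foliation defined by $N_b$.
\end{proof}

\section{Hitchin systems}

In this section we list the standard facts that we use, compute the periods of the Liouville form, and prove Theorem~\ref{theo:A}.

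\subsection{Preliminaries on spectral curves}

Let $\calM_{\GL(n,\CC)}$ be the moduli space of stable Higgs bundles $(\calE,\Phi)$ of rank $n$ and degree $0$. Let $\calM_{\SL(n,\CC)}$ be the submanifold on which $\det\calE\cong\calO_X$ and $\tr\Phi=0$. The Hitchin map sends $(\calE,\Phi)$ to $a=(a_i)$, where
\[
\det(\lambda-\Phi)=\lambda^n-a_1\lambda^{n-1}-\dots-a_n,\qquad a_i\in H^0(X,K_X^i),
\]
and $a_1=0$ for $\SL(n,\CC)$. This polynomial cuts out the spectral curve $\pi\colon\Sigma=\Sigma_a\to X$ in $T^*X$. We regard $\lambda$, the tautological one-form of $T^*X$, as an abelian differential on $\Sigma$.

We let $\calB_G^\reg$ be the set of $a$ for which $\Sigma_a$ is smooth. It contains the regular locus as defined in~\cite{HS}, and it contains $(0,\dots,0,q)$ whenever $q$ has only simple zeros. Over $\calB_G^\reg$ the Hitchin map is an algebraically completely integrable system. The spectral correspondence $L\mapsto(\pi_*L,\pi_*\lambda)$ makes the fiber $\calM_a$ a torsor under an abelian variety $P_a$, which acts on line bundles $L$ by tensor product~\cite{HitchinDuke,BNR}. For $\GL(n,\CC)$ we have $P_a=\Jac(\Sigma)$. For $\SL(n,\CC)$ it is $\Prym(\Sigma)$, the kernel of the norm map $\Jac(\Sigma)\to\Jac(X)$. On first homology the norm map is $\pi_*\colon H_1(\Sigma,\ZZ)\to H_1(X,\ZZ)$, so the lattice of $\Prym(\Sigma)$ is $\ker\pi_*$.

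The group $\CC^\times$ acts compatibly by $t\cdot(\calE,\Phi)=(\calE,t\Phi)$ and $t\cdot a=(t^ia_i)$. The companion matrix of $a$, as a Higgs field on $\bigoplus_{j=0}^{n-1}K_X^{(n-1)/2-j}$, defines the Hitchin section $s_H\colon\calB_G\to\calM_G$; see~\cite{HitchinTeich}. Conjugation by $\diag(1,t^{-1},\dots,t^{1-n})$ shows that
\begin{equation}\label{eq:section}
t\cdot s_H(a)=s_H(t\cdot a).
\end{equation}

\subsection{The Liouville form}

A tangent vector at $(\calE,\Phi)$ is represented by a variation $\alpha\in\Omega^{0,1}(X,\operatorname{End}\calE)$ of the operator $\bar\partial_\calE$ together with a variation $\varphi$ of $\Phi$. With a convenient choice of constant, the symplectic form of $\calM_G$ is
\begin{equation}\label{eq:liouville}
\Omega=\dd\theta,\qquad \theta(\alpha,\varphi)=\frac1{2\pi i}\int_X\tr(\Phi\wedge\alpha).
\end{equation}
The holomorphic one-form $\theta$ is the \emph{Liouville form}.

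\begin{lemm}\label{lemm:periods}
Let $G=\SL(n,\CC)$ and $a\in\calB_G^\reg$. The group of periods of $\theta_a=\theta|_{\calM_a}$ is
\[
\Pi_a=\Bigl\{\int_\gamma\lambda\ \Bigm|\ \gamma\in H_1(\Sigma,\ZZ),\ \pi_*\gamma=0\Bigr\}\subset\CC.
\]
\end{lemm}

\begin{proof}
Write $\Jac(\Sigma)=H^{0,1}(\Sigma)/H^1(\Sigma,\ZZ)$, where the class of a $(0,1)$-form $\beta$ acts on line bundles by $\bar\partial_L\mapsto\bar\partial_L+2\pi i\beta$. Since $\beta$ is locally $\bar\partial$-exact, we may choose it in its class so that it vanishes over a neighborhood of the branch points of $\pi$. On that neighborhood, $(\calE,\Phi)=(\pi_*L,\pi_*\lambda)$ does not change. Away from the branch points, $\calE$ is locally the direct sum of the restrictions of $L$ to the $n$ sheets. There $\Phi=\diag(\lambda_j)$ does not change, and $\bar\partial_\calE$ changes by $2\pi i\diag(\beta_j)$. So the value of $\theta$ in the direction $\beta$ is
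\[
\int_X\sum_{j=1}^n\lambda_j\wedge\beta_j=\int_\Sigma\lambda\wedge\beta .
\]
On the lattice vector Poincar\'e dual to $\gamma\in H_1(\Sigma,\ZZ)$ this equals $\int_\gamma\lambda$, up to a fixed sign. The claim follows because the lattice of $\Prym(\Sigma)$ is $\ker\pi_*$.
\end{proof}

\subsection{The Fourier--Mukai transform of a visible Lagrangian}

For $G=\SL(n,\CC)$, let $\delta\colon\calM_G\to\calM_{G^{\rm L}}=\calM_G/\Jac(X)[n]$ be the quotient map to the neutral component of the $\PGL(n,\CC)$-moduli space. For $G=\GL(n,\CC)$, let $\delta$ be the identity. We use the duality in the following form~\cite{HT}. Over $\calB_G^\reg$ the map $\delta$ is an unramified symplectic covering that commutes with the Hitchin maps. The fiber of $\calM_{G^{\rm L}}$ over $b$ is a torsor under $P_b^\vee$, and $\delta$ induces the polarization $P_b\to P_b^\vee$ inherited from $\Jac(\Sigma_b)$.

Let $\calL\to\calB'$ be a visible Lagrangian with $U=\calB'^{\,\reg}\cap\calB_G^\reg\neq\varnothing$, and let $s\colon U\to\calL$ be a section. With $s$ and $\delta\circ s$ as origins, the two Hitchin systems over $U$ become dual families $P$ and $P^\vee$ of abelian varieties. By Lemma~\ref{lemm:kernel}, the components $A_b$ of the fibers $\calL_b$ through the origin form a family of abelian subvarieties $\iota\colon A\hookrightarrow P$. Let $k$ be their dimension, and put
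\[
r=\iota^\vee\colon P^\vee\to A^\vee,\qquad I=\ker r.
\]
The fibers of $I$ are the abelian varieties $I_b=(P_b/A_b)^\vee$; see~\cite[Section~2.4]{BL}. The variety $\calI$ of Theorem~\ref{theo:A} is the closure of $I$. We write $\FM\colon D^b(P_b)\to D^b(P_b^\vee)$ for the transform whose kernel is the Poincar\'e bundle $\calP$.

\begin{theo}\label{theo:FM}
The set $I$ is a holomorphic symplectic submanifold of $\calM_{G^{\rm L}}$, and $I\to U$ is an algebraically completely integrable system with section $\delta\circ s$. For $b\in U$, the complex $\FM(\calO_{\calL_b})[k]$ is a direct sum of flat line bundles on $I_b$, one for each component of $\calL_b$. It is $\calO_{I_b}$ if $\calL_b$ is connected.
\end{theo}

\begin{proof}
The composition $r\circ\delta\circ\iota\colon A_b\to A_b^\vee$ is the polarization restricted to $A_b$, so it is an isogeny. Hence $\dd r$ maps $\dd\delta(N_b)$ isomorphically onto the space of invariant vector fields of $A_b^\vee$. It follows that $r$ is a submersion, that $I$ is a submanifold, and that
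\[
T_\xi P^\vee=T_\xi I\oplus\dd\delta(N_b)\qquad\text{for all }\xi\in I_b.
\]
Since $\delta$ is a symplectic covering, Lemma~\ref{lemm:kernel} shows that $\dd\delta(N_b)$ is the kernel of $\Omega$ on $T_\xi P^\vee$. A skew form is non-degenerate on any complement of its kernel, so $I$ is symplectic. The fibers $I_b$ have dimension $\dim P_b-k=\dim U$. They are isotropic and polarized because the $P_b^\vee$ are. This proves the first assertion.

By the definition of $r$, the restriction of $\calP$ to $A_b\times P_b^\vee$ is the pullback of the Poincar\'e bundle of $A_b$ along $\mathrm{id}\times r$. The derived direct image of that Poincar\'e bundle on $A_b^\vee$ is the skyscraper sheaf $\CC_0$ placed in degree $k$; see~\cite[Section~13]{Mumford}. Flat base change along $r$ gives
\[
\FM(\calO_{A_b})[k]=r^*\CC_0=\calO_{I_b}.
\]
Replacing $A_b$ by a translate $x+A_b$ tensors the result with the flat line bundle $\calP|_{\{x\}\times P_b^\vee}$. It remains to sum over the components of $\calL_b$.
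\end{proof}

In~\cite{HS} the transform is composed with Serre duality. This sends $\calO_{\calL_b}$ to $\calO_{\calL_b}[k]$ and so accounts for the shift.

\section{Periods and pillowcase covers}

In this section we interpret the discreteness of $\Pi_a$ in terms of flat geometry. Let $q\in H^0(X,K_X^n)$ have only simple zeros and let $a=(0,\dots,0,q)$. The spectral curve $\Sigma=\{\lambda^n=q\}$ has a deck transformation $\sigma$ with $\sigma^*\lambda=\zeta\lambda$, where $\zeta=e^{2\pi i/n}$. The points over the zeros of $q$ form a non-empty set $R$. They are fixed by $\sigma$, and they are exactly the zeros of $\lambda$.

\begin{defi}[{\cite[Definitions~4.1 and~4.2]{HS}}]
We call $(\Sigma,\lambda)$ \emph{parallelogram-tiled} if $\lambda=p^*\omega$, where $\omega$ is a holomorphic one-form on an elliptic curve $E$ and $p\colon\Sigma\to E$ has a single branch value. For $n=2$ we call $(X,q)$ a \emph{pillowcase cover} if $q=f^*\eta$, where $\eta$ is a quadratic differential on $\PP^1$ with exactly four poles, all simple, and $f\colon X\to\PP^1$ is branched only over these poles.
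\end{defi}

\begin{lemm}\label{lemm:flat}
The group $\Pi_a$ is discrete if and only if $(\Sigma,\lambda)$ is parallelogram-tiled. For $n=2$ it is discrete if and only if $(X,q)$ is a pillowcase cover.
\end{lemm}

\begin{proof}
Suppose that $\Pi_a$ is discrete, and put $\Lambda=(1-\zeta)^{-1}\Pi_a$. Let $c$ be a path on $\Sigma$ that is closed or has both ends in $R$. Then $c-\sigma_*c$ is a cycle in $\ker\pi_*$ with period $(1-\zeta)\int_c\lambda$, so $\int_c\lambda\in\Lambda$. Hence, for a fixed $y_0\in R$, the map
\[
p\colon\Sigma\to\CC/\Lambda,\qquad y\mapsto\int_{y_0}^y\lambda
\]
is well defined and sends $R$ to $0$. It is non-constant and $\Sigma$ is compact, so it is surjective and $\CC/\Lambda$ is an elliptic curve. Since $p^*\dd z=\lambda$, the set of critical points of $p$ is $R$. Thus $(\Sigma,\lambda)$ is parallelogram-tiled.

If moreover $n=2$, then $p\circ\sigma=-p$. The Weierstrass function $\wp$ of $\Lambda$ is even, so $\wp\circ p=f\circ\pi$ for a holomorphic map $f\colon X\to\PP^1$. We have
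\[
\dd z^2=\wp^*\eta,\qquad\text{where}\quad\eta=\frac{\dd x^2}{4x^3-g_2x-g_3}.
\]
Therefore $\pi^*q=\lambda^2=\pi^*f^*\eta$, and so $q=f^*\eta$. Every branch value of $f$ is a branch value of $\wp\circ p$, so it is either $\wp(0)=\infty$ or another branch value of $\wp$. These are the four simple poles of $\eta$. Thus $(X,q)$ is a pillowcase cover.

Conversely, if $\lambda$ is the pullback of a holomorphic one-form $\omega$ on an elliptic curve, then $\Pi_a$ lies in the period lattice of $\omega$ and is discrete. This applies to parallelogram-tiled surfaces by definition. For a pillowcase cover, move one pole to $\infty$ and write $\eta=\dd x^2/Q(x)$, where $Q$ is a cubic with distinct roots. The meromorphic functions $u=f\circ\pi$ and $v=\dd u/\lambda$ on $\Sigma$ satisfy $v^2=Q(u)$. They define a map to the elliptic curve with this equation, under which $\dd u/v$ pulls back to $\lambda$.
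\end{proof}

\section{Visible Lagrangians over orbits in the Hitchin base}

In this section $G=\SL(n,\CC)$ with $n\geq2$. We prove the period criterion and deduce Theorem~\ref{theo:B}.

\begin{theo}\label{theo:orbit}
Let $a\in\calB_G^\reg$. A visible Lagrangian over the orbit closure $\calB'=\CC^\times\cdot a\cup\{0\}$ exists if and only if $\Pi_a$ is discrete.
\end{theo}

\begin{proof}
Let $Z=\Hit^{-1}(\CC^\times\cdot a)$. The stabilizer $S\subset\CC^\times$ of $a$ is finite, and
\[
\mu\colon\CC^\times\times\calM_a\to Z,\qquad(t,m)\mapsto t\cdot m
\]
is an unramified covering with group $S$. In~\eqref{eq:liouville}, the form $\theta$ is linear in $\Phi$ and does not involve the variation of $\Phi$. Hence $\mu^*\theta=t\,\theta_a$. Holomorphic one-forms on a torus are closed, so
\begin{equation}\label{eq:key}
\mu^*\Omega=\dd t\wedge\theta_a .
\end{equation}
Here $\theta_a\neq0$, because $Z$ has dimension $\frac12\dim\calM_G+1$ and cannot be isotropic. Write $\calM_a=V/\Gamma$, with origin $s_H(a)$. Then $\theta_a$ is a non-zero linear function on $V$, and $\theta_a(\Gamma)=\Pi_a$ by Lemma~\ref{lemm:periods}.

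Suppose that $\calL$ is a visible Lagrangian over $\calB'$, and choose $t_0\neq0$ with $t_0\cdot a\in\calB'^{\,\reg}$. Near $t=t_0$, the set $\mu^{-1}(\calL)$ is a smooth hypersurface on which $t$ is a submersion. Its slice at $t_0$ is a non-empty, compact, smooth hypersurface $D\subset\calM_a$. Let $v$ be tangent to $D$, and let $w$ be tangent to $\mu^{-1}(\calL)$ at the same point with $\dd t(w)=1$. By~\eqref{eq:key},
\[
\theta_a(v)=\mu^*\Omega(w,v)=0.
\]
So the preimage of $D$ in $V$ is a closed smooth hypersurface on which the function $\theta_a$ is locally constant. It is therefore a union of parallel hyperplanes $\theta_a^{-1}(C)$, with $C\subset\CC$ non-empty and discrete. As it is $\Gamma$-invariant, $C$ contains a coset of $\Pi_a$. Hence $\Pi_a$ is discrete.

Conversely, suppose that $\Pi_a$ is discrete. Let $D$ be the identity component of the kernel of $\theta_a\colon V/\Gamma\to\CC/\Pi_a$. It is an abelian subvariety of codimension one, and it is the leaf of $\ker\theta_a$ through the origin. The group $S$ fixes the origin by~\eqref{eq:section} and multiplies $\theta_a$ by scalars, so it preserves $D$. Therefore
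\[
\calL^\circ=\mu(\CC^\times\times D)\cong(\CC^\times\times D)/S
\]
is a closed algebraic subvariety of $Z$ and a smooth fiber bundle over $\CC^\times\cdot a$ with fiber $D$. It has dimension $\frac12\dim\calM_G$ and is isotropic by~\eqref{eq:key}. Its closure $\calL$ in $\calM_G$ is thus a Lagrangian subvariety, which differs from $\calL^\circ$ only over $0$. Finally, $\calL$ contains $s_H(0)=\lim_{t\to0}t\cdot s_H(a)$, so $\Hit(\calL)=\calB'$.
\end{proof}

\begin{coro}\label{coro:lines}
Let $q\in H^0(X,K_X^n)$ have only simple zeros and let $a=(0,\dots,0,q)$. A visible Lagrangian over $\CC a$ exists if and only if $(\Sigma,\lambda)$ is parallelogram-tiled. For $n=2$ it exists if and only if $(X,q)$ is a pillowcase cover.
\end{coro}

\begin{proof}
The orbit closure of $a$ is the line $\CC a$. Apply Theorem~\ref{theo:orbit} and Lemma~\ref{lemm:flat}.
\end{proof}

\begin{rema}
In Corollary~\ref{coro:lines}, the map $\sigma_*$ preserves $\ker\pi_*$, so $\zeta\Pi_a=\Pi_a$. If $\Pi_a$ is discrete, it is a lattice by the proof of Lemma~\ref{lemm:flat}, and this lattice has a rotation of order $n$. Such a line can therefore carry a visible Lagrangian only for $n\in\{2,3,4,6\}$.
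\end{rema}

\end{document}
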